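\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dist}{\mathrm d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Stability of Kantorovich potentials]
{Stability of Kantorovich potentials via Laplacian comparison}
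\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of two theorems of Han and Zhu. On
finite-dimensional RCD spaces and on Heisenberg groups, the Kantorovich
potential from a source with two-sided density bounds on a John domain is
$1/2$-H\"older continuous in $L^2$ as a function of the target, for the
distance $W_1$. One argument covers both geometries. We smooth the
$c$-transform by a finite sum of exponentials and insert a single test
function into the Laplacian comparison for the squared distance.
A weighted $L^1$ Poincar\'e inequality then gives the global $L^2$
estimate directly. No heat kernel, Hessian bound or optimal map is used.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Consider optimal transport with cost $c=\dist^2/2$ on a metric measure
space $(X,\dist,\mm)$, from a fixed probability measure $\rho$ to a
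variable measure $\mu$ on a compact set $Y$. Let $\phi_\mu$ be the
Kantorovich potential on the source side, with zero $\rho$-mean. The
subject of this paper is the inequality
\begin{equation}\label{eq:question}
 \norm{\phi_{\mu_1}-\phi_{\mu_0}}_{L^2(\rho)}
 \le C\,W_1^{1/2}(\mu_0,\mu_1),\qquad \mu_0,\mu_1\in\PP(Y).
\end{equation}
Han and Zhu~\cite[Theorems~A and~B]{HanZhuHeat} proved it for sources on
John domains in two settings. One is the class of $\mathrm{RCD}(K,N)$
spaces, that is, $\mathrm{CD}(K,N)$ spaces whose Sobolev space $W^{1,2}$
is a Hilbert space. The other is the Heisenberg group $\HH^n$. Their
results are restated as Theorems~\ref{thm:rcd} and~\ref{thm:heis} below.
We prove both, with the same hypotheses and the same dependence of $C$.

The proof has three steps. We first replace the minimum in the
$c$-transform by a log-sum-exp over finitely many points of $Y$, with
parameter $t>0$. Along a segment of target potentials, this function has
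first derivative $-u$ and second derivative $-\alpha/t$. Next we show that
\begin{equation}\label{eq:central-intro}
 \Var_\rho(u)\le\frac Ct\int\alpha\dd\rho .
\end{equation}
Last, we integrate along the segment and remove the regularization.

The second step is the main one. Let $\delta$ be the distance to the
complement of the source domain, and let $w$ be $u$ minus its median.
We test the bound $\Delta c(\cdot,y)\le\Lambda$ with $\delta w^2$ times
the weight of $y$ in the log-sum-exp. Every error term is at most a
multiple of $A=\int\delta\,|\nabla(w^2)|\dd\mm$, and we arrive at
$A^2\le CA\,t^{-1}\int\alpha\dd\rho$. Since $A$ also dominates
$\int w^2\dd\rho$ up to a constant, \eqref{eq:central-intro} follows.

\subsection{Previous work and the present method}

The deduction of stability from strong concavity of the Kantorovich
functional goes back to M\'erigot--Delalande--Chazal~\cite{MDC} and
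Delalande--M\'erigot~\cite{DM}. Letrouit--M\'erigot~\cite{LM} reached John
domains by gluing local variance inequalities.
Kitagawa--Letrouit--M\'erigot~\cite{KLM} proved \eqref{eq:question} on
Riemannian manifolds, using the kernel $e^{-c/t}$. Our first and last
steps are a version of their variational scheme for a finite set of
targets.

The closest work is that of Han and Zhu. In~\cite{HanZhuRCD} they
introduced heat kernel regularization and obtained an $L^1$ estimate on
RCD spaces. We take two ideas from \cite[Section~2.3]{HanZhuRCD}:
bounding $|\nabla u|$ by a product of two standard deviations, and
controlling one of them by integrating the Laplacian of the regularized
transform against a cutoff. In~\cite{HanZhuHeat} they passed from $L^1$ to
$L^2$ by a summation over scales, and treated $\HH^n$ by a separate
argument based on diffusion bridges. Their later paper~\cite{HanZhuSR}
proves \eqref{eq:question} on all step-two Carnot groups without the heat
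kernel. It uses entropic regularization, horizontal semiconcavity of the
cost, integration along horizontal paths, and gluing of local estimates.

Two further ingredients are classical. Poincar\'e inequalities weighted by
the distance to the boundary are due to Boas--Straube~\cite{BoasStraube}
and, on John domains, to Hurri-Syrj\"anen~\cite{Hurri}; see
also~\cite{DrelichmanDuran}. We prove the version we need by the usual
chain of balls, as in~\cite{HajlaszKoskela}. Applying an $L^1$ inequality
to a square and then using Cauchy--Schwarz is the device behind Cheeger's
eigenvalue bound~\cite{Cheeger70}. What appears to be new is the use of
$\delta w^2$ as the cutoff in the Laplacian comparison, which makes the
estimate close on itself. Section~\ref{sec:comparison} lists the parts of
the earlier proofs that this removes.

\section{Kantorovich duality and the main theorems}\label{sec:duality}

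\subsection{Potentials and a dual estimate}

Throughout, $X$ is proper and geodesic, and $\mm$ is a Radon measure of
full support. The measure $\rho$ is concentrated on a bounded open set
$S$, the set $Y$ is compact and nonempty, and
$D=\diam(\overline S\cup Y)$. We leave aside the trivial case $D=0$.
For $\theta\in C(Y)$ write
$\theta^c(x)=\min_{y\in Y}\{c(x,y)-\theta(y)\}$.

By~\cite[Theorem~5.10]{Villani}, each $\mu\in\PP(Y)$ has a Kantorovich
pair $(\phi,\psi)$: the function $\psi$ maximizes
$\theta\mapsto\int\theta^c\dd\rho+\int\theta\dd\mu$ over $C(Y)$, and
\[
 \phi=\psi^c,\qquad
 \psi(y)=\min_{x\in\overline S}\{c(x,y)-\phi(x)\}.
\]
The last formula shows that $\psi$ is $D$-Lipschitz. We call $\phi$ a
source potential, and say that it is normalized if $\int\phi\dd\rho=0$.

Fix such pairs $(\phi_0,\psi_0)$ and $(\phi_1,\psi_1)$ for $\mu_0$ and
$\mu_1$, and set
\[
 v=\psi_1-\psi_0,\qquad \theta_\lambda=\psi_0+\lambda v,\qquad
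 F(\lambda)=\int_S\theta_\lambda^c\dd\rho\qquad(0\le\lambda\le1).
\]
Let $0<\eps<1/2$. Optimality of $\psi_0$ gives
$F(\eps)-F(0)\le-\eps\int v\dd\mu_0$, and optimality of $\psi_1$ gives
$F(1-\eps)-F(1)\le\eps\int v\dd\mu_1$. As $v$ is $2D$-Lipschitz,
\begin{equation}\label{eq:dual}
 \frac{F(\eps)-F(0)}\eps+\frac{F(1-\eps)-F(1)}\eps
 \le\int_Y v\dd(\mu_1-\mu_0)\le2D\,W_1(\mu_0,\mu_1).
\end{equation}

\subsection{Assumptions on the source and statements}

The set $S$ is an $\eta$-John domain if there is $x_*\in S$ such that each
$x\in S$ is the starting point of a curve $\gamma:[0,\ell]\to S$,
parametrized by arclength and ending at $x_*$, with
$\dist(\gamma(s),X\setminus S)\ge\eta s$ for all $s$. Decreasing $\eta$
preserves this property, so we take $0<\eta\le1$. Our hypothesis on the
probability measure $\rho$ is
\begin{equation}\label{eq:source}
 S\text{ is a bounded $\eta$-John domain},\qquad
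 a_1\mm|_S\le\rho\le a_2\mm|_S,\qquad 0<a_1\le a_2<\infty.
\end{equation}

\begin{maintheorem}[RCD spaces]\label{thm:rcd}
Suppose that $(X,\dist,\mm)$ is an $\mathrm{RCD}(K,N)$ space, with
$K\in\R$ and $1\le N<\infty$, and that \eqref{eq:source} holds. Then every
$\mu\in\PP(Y)$ has exactly one normalized source potential $\phi_\mu$, and
\eqref{eq:question} holds with $C=C(K,N,a_1,a_2,\eta,D)$.
\end{maintheorem}

\begin{maintheorem}[Heisenberg groups]\label{thm:heis}
Suppose that $X=\HH^n$, $n\ge1$, with the Carnot--Carath\'eodory distance
and Lebesgue measure, and that \eqref{eq:source} holds. Then every
$\mu\in\PP(Y)$ has exactly one normalized source potential $\phi_\mu$, and
\eqref{eq:question} holds with $C=C(n,a_1,a_2,\eta,D)$.
\end{maintheorem}

\subsection{Three properties of the space}\label{subsec:properties}

From now on, a Lipschitz function on $X$ means one that is Lipschitz on
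bounded sets. In both settings such a function has a gradient, and
gradients have a pointwise inner product defined almost everywhere. The
gradient is linear and obeys the Leibniz and chain rules. It vanishes
almost everywhere on $\{f=0\}$, and $|\nabla f|$ is at most the local
Lipschitz constant $\lip f$. In particular, $c_y=c(\cdot,y)$ satisfies
$|\nabla c_y|\le D$ on $S$ for $y\in Y$.

Besides these rules, we use only the following properties. Here $f_B$ is
the $\mm$-mean of $f$ on a ball $B$, and $\kappa B$ is the concentric ball
with $\kappa$ times the radius. The constants satisfy $C_0,\kappa\ge1$ and
$\Lambda\ge0$.
\begin{itemize}
\item[(D)] \emph{Doubling.} $\mm(2B)\le C_0\mm(B)$ for every ball $B$ of
radius $r\le4D/\eta$.
\item[(P)] \emph{Poincar\'e inequality.} For the same balls and all
Lipschitz $f$,
\[
 \int_B|f-f_B|\dd\mm\le C_0r\int_{\kappa B}|\nabla f|\dd\mm.
\]
\item[(L)] \emph{Laplacian comparison.} For $y\in Y$ and all Lipschitz
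$\zeta\ge0$ vanishing outside $S$,
\[
 -\int_S\ip{\nabla\zeta}{\nabla c_y}\dd\mm\le\Lambda\int_S\zeta\dd\mm.
\]
\end{itemize}
They are assumed in Sections~\ref{sec:poincare} and~\ref{sec:variance},
together with \eqref{eq:source}, and checked in Sections~\ref{sec:rcd}
and~\ref{sec:heis}.

\section{A weighted Poincar\'e inequality on John domains}
\label{sec:poincare}

Put $\delta(x)=\min\{D,\dist(x,X\setminus S)\}$. This function is
$1$-Lipschitz and vanishes outside $S$. If $S=X$, then $\delta\equiv D$.
Otherwise $\delta=\dist(\cdot,X\setminus S)$, because a geodesic leaving
$S$ meets $\partial S$.

\begin{lemma}\label{lem:poincare}
There is $P=P(C_0,\kappa,\eta)$ such that every Lipschitz function $f$
having $0$ as a median for $\mm|_S$ satisfies
\[
 \int_S|f|\dd\mm\le P\int_S\delta\,|\nabla f|\dd\mm.
\]
\end{lemma}

\begin{proof}
A median minimizes $b\mapsto\int_S|f-b|\dd\mm$, so it is enough to bound
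this integral for one constant $b$. If $S=X$, apply (P) to a ball of
radius $2D$.

Let $S\ne X$, and put $s_0=\delta(x_*)/\eta\le D/\eta$. Given $x\in S$,
its John curve has length at most $s_0$. Extend it by the constant $x_*$
to a $1$-Lipschitz curve $\gamma$ on $[0,s_0]$. Then
$\delta(\gamma(s))\ge\eta s$ on this whole interval. For $i\ge0$ set
\[
 \sigma=\frac\eta{4\kappa},\qquad s_i=(1-\sigma)^is_0,\qquad
 B_i=B(\gamma(s_i),\sigma s_i).
\]
The numbers $s_i$ and the ball $B_0$ do not depend on $x$. We have
$B_{i+1}\subset2B_i$, and $f_{B_i}\to f(x)$ by continuity.

Each $z\in2\kappa B_i=B(\gamma(s_i),\eta s_i/2)$ satisfies
$\delta(z)\ge\eta s_i/2$ and $\dist(x,z)<2s_i$. The balls $B_i$, $B_{i+1}$
and $B(z,2s_i)$ have centres within $s_i$ of $\gamma(s_i)$ and radii in
$[\sigma s_i/2,2s_i]$, so their measures are comparable by (D). Thus (P)
on $2B_i$ gives, with $C=C(C_0,\kappa,\eta)$,
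\[
 \begin{split}
 |f_{B_{i+1}}-f_{B_i}|
 &\le\Bigl(\frac1{\mm(B_{i+1})}+\frac1{\mm(B_i)}\Bigr)
       \int_{2B_i}|f-f_{2B_i}|\dd\mm\\
 &\le Cs_i\int_{\{\delta\ge\eta s_i/2\}}
       \frac{\mathbf 1_{B(z,2s_i)}(x)}{\mm(B(z,2s_i))}\,
       |\nabla f|(z)\dd\mm(z).
 \end{split}
\]
The last expression no longer involves $\gamma$, and the fraction in it
has integral at most $1$ in $x$. Summing over $i$ and integrating over
$x\in S$, we get
\[
 \int_S|f-f_{B_0}|\dd\mm
 \le C\int_S|\nabla f|(z)\sum_{i:\,s_i\le2\delta(z)/\eta}s_i\dd\mm(z)
 \le\frac{2C}{\eta\sigma}\int_S\delta\,|\nabla f|\dd\mm.\qedhere
\]
\end{proof}

\section{The variance inequality and the stability estimate}
\label{sec:variance}

\subsection{Regularization on a finite set}

Choose a dense sequence $(y_j)$ in $Y$, with repetitions allowed, and
write $c_j=c_{y_j}$ and $v_j=v(y_j)$. For an integer $k\ge1$ let $t=1/k$,
and define
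\[
 \Phi_{k,\lambda}=-t\log\sum_{j=1}^ke^{(\theta_\lambda(y_j)-c_j)/t}.
\]
This differs from $\min_{j\le k}\{c_j-\theta_\lambda(y_j)\}$ by at most
$(\log k)/k$. By uniform continuity,
\begin{equation}\label{eq:limit}
 \Phi_{k,\lambda}\longrightarrow\theta_\lambda^c
 \quad\text{uniformly on }\overline S\text{ as }k\to\infty.
\end{equation}

We now drop the indices $k,\lambda$. The weights
$p_j=e^{(\theta_\lambda(y_j)-c_j+\Phi)/t}$ are positive Lipschitz functions
on $X$ with sum $1$. Set
\[
 u=\sum_jp_jv_j,\qquad
 \alpha=\sum_jp_j(v_j-u)^2,\qquad
 \beta=\sum_jp_j|\nabla c_j-\nabla\Phi|^2.
\]
Differentiation in $\lambda$ and in $x$ gives
\begin{gather}
 \partial_\lambda\Phi=-u,\qquad
 \partial_\lambda^2\Phi=-\alpha/t,\label{eq:variations}\\
 \nabla\Phi=\sum_jp_j\nabla c_j,\qquad
 \nabla p_j=-\frac{p_j}t(\nabla c_j-\nabla\Phi).\label{eq:gradients}
\end{gather}
Since $\sum_j\nabla p_j=0$, we have $\nabla u=\sum_j(v_j-u)\nabla p_j$ and
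$\sum_j\ip{\nabla p_j}{\nabla c_j}
=\sum_j\ip{\nabla p_j}{\nabla c_j-\nabla\Phi}$.
By \eqref{eq:gradients} and Cauchy--Schwarz it follows that
\begin{equation}\label{eq:covariance}
 |\nabla u|\le\frac{\sqrt{\alpha\beta}}t,\qquad
 \sum_j\ip{\nabla p_j}{\nabla c_j}=-\frac\beta t.
\end{equation}

\subsection{The variance inequality}

\begin{proposition}\label{prop:variance}
Let $C_1=D\bigl(1+(\Lambda+1)P\bigr)$ and $C_2=4DPC_1a_2/a_1$. For all $k$
and $\lambda$,
\[
 \Var_\rho(u)\le\frac{C_2}t\int_S\alpha\dd\rho.
\]
\end{proposition}

\begin{proof}
Let $w$ be $u$ minus a median of $u$ for $\mm|_S$, and put
\[
 A=\int_S\delta\,|\nabla(w^2)|\dd\mm
  =2\int_S\delta\,|w|\,|\nabla u|\dd\mm<\infty.
\]
The function $w|w|$ has median $0$ and gradient $2|w|\nabla u$, so
Lemma~\ref{lem:poincare} gives
\begin{equation}\label{eq:w2}
 \int_Sw^2\dd\mm\le PA.
\end{equation}

Take $\zeta=\delta w^2$. Apply (L) with the point $y_j$ and the test
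function $\zeta p_j$, and sum over $j$. By \eqref{eq:gradients} and
\eqref{eq:covariance}, the result is
\[
 \frac1t\int_S\zeta\beta\dd\mm
 \le\Lambda\int_S\zeta\dd\mm+\int_S\ip{\nabla\zeta}{\nabla\Phi}\dd\mm.
\]
On $S$ we have $\zeta\le Dw^2$, $|\nabla\Phi|\le D$ and
$|\nabla\zeta|\le w^2+\delta|\nabla(w^2)|$. Hence, by \eqref{eq:w2},
\[
 \frac1t\int_S\delta w^2\beta\dd\mm
 \le D(\Lambda+1)\int_Sw^2\dd\mm+DA\le C_1A.
\]
The bound for $|\nabla u|$ in \eqref{eq:covariance} and Cauchy--Schwarz now
yield
\[
 A^2\le4\Bigl(\frac1t\int_S\delta\alpha\dd\mm\Bigr)
        \Bigl(\frac1t\int_S\delta w^2\beta\dd\mm\Bigr)
 \le\frac{4C_1A}t\int_S\delta\alpha\dd\mm.
\]
Thus $A\le4C_1t^{-1}\int_S\delta\alpha\dd\mm$. Using \eqref{eq:w2} and the
density bounds, we conclude that
\[
 \Var_\rho(u)\le a_2\int_Sw^2\dd\mm\le a_2PA
 \le\frac{C_2}t\int_S\alpha\dd\rho.\qedhere
\]
\end{proof}

\subsection{Passage to the limit}

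\begin{proposition}\label{prop:stability}
Under \eqref{eq:source}, \textup{(D)}, \textup{(P)} and \textup{(L)}, any
source potentials $\phi_0,\phi_1$ for $\mu_0,\mu_1\in\PP(Y)$ satisfy
\[
 \Var_\rho(\phi_1-\phi_0)\le2DC_2\,W_1(\mu_0,\mu_1).
\]
Consequently, normalized source potentials are unique and satisfy
\eqref{eq:question}, with $C$ depending only on
$C_0,\kappa,\Lambda,a_1,a_2,\eta$ and $D$.
\end{proposition}

\begin{proof}
Let $F_k(\lambda)=\int_S\Phi_{k,\lambda}\dd\rho$. By
\eqref{eq:variations}, $F_k$ is concave, and
Proposition~\ref{prop:variance} reads
$\Var_\rho(\partial_\lambda\Phi_{k,\lambda})\le-C_2F_k''(\lambda)$.
For $0<\eps<1/2$, Cauchy--Schwarz in $\lambda$ and concavity give
\[
 \begin{split}
 \Var_\rho(\Phi_{k,1-\eps}-\Phi_{k,\eps})
 &\le\int_\eps^{1-\eps}\Var_\rho(\partial_\lambda\Phi_{k,\lambda})\dd\lambda
 \le C_2\bigl(F_k'(\eps)-F_k'(1-\eps)\bigr)\\
 &\le C_2\Bigl(\frac{F_k(\eps)-F_k(0)}\eps
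              +\frac{F_k(1-\eps)-F_k(1)}\eps\Bigr).
 \end{split}
\]
Let $k\to\infty$. By \eqref{eq:limit} and \eqref{eq:dual},
\[
 \Var_\rho(\theta_{1-\eps}^c-\theta_\eps^c)\le2DC_2\,W_1(\mu_0,\mu_1).
\]
The functions $\theta_\eps^c$ and $\theta_{1-\eps}^c$ are uniformly within
$\eps\norm v_\infty$ of $\phi_0$ and $\phi_1$, so $\eps\downarrow0$ gives
the stated inequality. For normalized potentials its left side is
$\norm{\phi_1-\phi_0}_{L^2(\rho)}^2$. When $\mu_0=\mu_1$, they therefore
agree $\rho$-almost everywhere, and hence on $\overline S$ by continuity.
\end{proof}

\section{Stability on RCD spaces}\label{sec:rcd}

\begin{proof}[Proof of Theorem~\ref{thm:rcd}]
The RCD condition persists when $K$ is lowered or $N$ is raised, so assume
$K<0$ and $N>1$. The space is proper and geodesic, and the calculus rules
of Section~\ref{subsec:properties} hold because $W^{1,2}$ is a Hilbert
space; see~\cite[Section~4.3]{Gigli} and~\cite{GigliPasqualetto}.

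Property (D) follows from the Bishop--Gromov
inequality~\cite[Theorem~2.3]{Sturm}. By~\cite[Theorem~1.2]{Rajala}, the
inequality in (P) holds with $\kappa=2$ and with any upper gradient of $f$
in place of $|\nabla f|$. We use the upper gradient $\lip f$, which equals
$|\nabla f|$ almost everywhere by~\cite[Theorem~6.1]{Cheeger99}. In both
properties $C_0$ depends only on $K$, $N$ and $D/\eta$.

Put $h=\sqrt{-K/(N-1)}$ and $\dist_y=\dist(\cdot,y)$. Gigli's Laplacian
comparison~\cite[Corollary~5.15]{Gigli} states that, for every $y\in X$
and every compactly supported Lipschitz $\zeta\ge0$,
\[
 -\int_X\ip{\nabla\zeta}{\nabla c_y}\dd\mm
 \le\int_X\zeta\,\bigl(1+(N-1)\,h\dist_y\coth(h\dist_y)\bigr)\dd\mm.
\]
Since $s\coth s\le1+s$, this gives (L) with $\Lambda=N+(N-1)hD$.
Proposition~\ref{prop:stability} applies.
\end{proof}

\section{Stability on Heisenberg groups}\label{sec:heis}

On $\HH^n=\mathbb C^n\times\R$ the gradient is the horizontal one, formed
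with the $2n$ orthonormal left-invariant fields that define $\dist$. The
space is proper and geodesic, and Lipschitz functions have locally bounded
weak horizontal derivatives obeying the rules of
Section~\ref{subsec:properties}; see~\cite[Section~11]{HajlaszKoskela}.
The mollifications $\int\omega_\eps(g)f(g^{-1}\,\cdot)\dd\mm(g)$ of a
Lipschitz function $f$ converge to $f$ locally uniformly, and their
gradients converge to $\nabla f$ in $L^1_{\mathrm{loc}}$. So (P) and (L)
need only be checked for smooth functions.

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
A ball of radius $r$ has measure $r^{2n+2}$ times that of the unit ball,
which gives (D). Property (P) is the $L^1$ Poincar\'e inequality on
$\HH^n$, valid at all radii with constants depending on $n$;
see~\cite{Jerison} and~\cite[Section~11]{HajlaszKoskela}. We obtain (L),
with $\Lambda=2n+3$, by differentiating the measure contraction property.

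Fix $y$, and let $\Omega$ be the complement of the null set
$y\cdot(\{0\}\times\R)$. The function $c_y$ is smooth on $\Omega$. Each
$x\in\Omega$ is joined to $y$ by a unique constant-speed minimizing
geodesic $s\mapsto G_s(x)$, $0\le s\le1$, which is smooth in $(s,x)$;
see~\cite[Sections~2--3]{AmbrosioRigot}. Its initial velocity $V$ has
length $\dist(x,y)\ge|\nabla c_y(x)|$. Differentiating
$c_y(G_s(x))=(1-s)^2c_y(x)$ gives
$\ip{\nabla c_y(x)}V=-\dist^2(x,y)$, and therefore $V=-\nabla c_y(x)$.

Juillet~\cite[Theorem~2.3]{Juillet} proved that
$\mm(G_s(E))\ge(1-s)^{2n+3}\mm(E)$ for Borel sets $E\subset\Omega$ and
$0<s<1$. Taking $E$ to be a preimage under $G_s$ shows that
$(G_s)_\#\mm\le(1-s)^{-2n-3}\mm$. Thus, for $0\le\zeta\in C_c^\infty(\HH^n)$,
\[
 \int_\Omega\frac{\zeta\circ G_s-\zeta}s\dd\mm
 \le\frac{(1-s)^{-2n-3}-1}s\int\zeta\dd\mm.
\]
For $s\le1/2$, the integrand on the left is bounded in absolute value by
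$\Lip(\zeta)\dist(\cdot,y)$. It vanishes outside a fixed bounded set,
since $\dist(G_s(x),y)\ge\dist(x,y)/2$. Dominated convergence as
$s\downarrow0$ gives
\[
 -\int\ip{\nabla\zeta}{\nabla c_y}\dd\mm\le(2n+3)\int\zeta\dd\mm.
\]
Mollification extends this to compactly supported Lipschitz $\zeta\ge0$.
Hence (L) holds, and Proposition~\ref{prop:stability} applies.
\end{proof}

\section{Comparison with the earlier proofs}\label{sec:comparison}

All the proofs pass through an inequality of the form
\eqref{eq:central-intro}. The table shows how it is reached and used
in~\cite{HanZhuHeat} and here.
\begin{center}
\small
\begin{tabular}{@{}llll@{}}
\hline
 & RCD spaces in \cite{HanZhuHeat} & $\HH^n$ in \cite{HanZhuHeat}
 & Both cases here\\
\hline
Regularization & Heat kernel & Heat kernel & Finite sum\\
Second-order input & Li--Yau inequality & Diffusion bridge bounds
 & $\Delta c_y\le\Lambda$\\
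Local $L^2$ bound & Sum over scales & Horizontal paths & Not needed\\
Use of John curves & Boman gluing & Boman gluing
 & Lemma~\ref{lem:poincare}\\
Limit $t\to0$ & Varadhan, optimal maps & Varadhan, optimal maps
 & Concavity in $\lambda$\\
\hline
\end{tabular}
\end{center}
The proof for $\HH^n$ in~\cite{HanZhuSR} also dispenses with the heat
kernel. It still estimates second derivatives of the cost direction by
direction, integrates along horizontal paths and glues the resulting local
bounds. In Proposition~\ref{prop:variance} the $L^2$ norm comes from the
factor $w^2$ in the test function, so a bound on the Laplacian is enough.
The factor $\delta$ serves both as the cutoff at $\partial S$ and as the
weight in the Poincar\'e inequality, so the estimate is global from the
start.

\begin{thebibliography}{99}
\raggedright

\bibitem{AmbrosioRigot}
L. Ambrosio and S. Rigot,
Optimal mass transportation in the Heisenberg group,
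J. Funct. Anal. \textbf{208} (2004), 261--301.

\bibitem{BoasStraube}
H. P. Boas and E. J. Straube,
Integral inequalities of Hardy and Poincar\'e type,
Proc. Amer. Math. Soc. \textbf{103} (1988), 172--176.

\bibitem{Cheeger70}
J. Cheeger,
A lower bound for the smallest eigenvalue of the Laplacian,
in \emph{Problems in Analysis}, Princeton University Press, 1970,
pp.~195--199.

\bibitem{Cheeger99}
J. Cheeger,
Differentiability of Lipschitz functions on metric measure spaces,
Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem{DM}
A. Delalande and Q. M\'erigot,
Quantitative stability of optimal transport maps under variations of the
target measure,
Duke Math. J. \textbf{172} (2023), 3321--3357.

\bibitem{DrelichmanDuran}
I. Drelichman and R. G. Dur\'an,
Improved Poincar\'e inequalities with weights,
J. Math. Anal. Appl. \textbf{347} (2008), 286--293.

\bibitem{Gigli}
N. Gigli,
On the differential structure of metric measure spaces and applications,
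Mem. Amer. Math. Soc. \textbf{236} (2015), no.~1113.

\bibitem{GigliPasqualetto}
N. Gigli and E. Pasqualetto,
\emph{Lectures on Nonsmooth Differential Geometry},
SISSA Springer Series, vol.~2, Springer, Cham, 2020.

\bibitem{HajlaszKoskela}
P. Haj\l{}asz and P. Koskela,
Sobolev met Poincar\'e,
Mem. Amer. Math. Soc. \textbf{145} (2000), no.~688.

\bibitem{HanZhuRCD}
B.-X. Han and Z.-N. Zhu,
Stability of optimal transport on metric measure spaces,
preprint, arXiv:2602.19175, 2026.

\bibitem{HanZhuHeat}
B.-X. Han and Z.-N. Zhu,
Stability of Kantorovich potentials via heat kernel regularization,
preprint, arXiv:2609.39213, 2026.

\bibitem{HanZhuSR}
B.-X. Han and Z.-N. Zhu,
Stability of optimal transport on sub-Riemannian manifolds,
preprint, arXiv:2610.09688, 2026.

\bibitem{Hurri}
R. Hurri-Syrj\"anen,
An improved Poincar\'e inequality,
Proc. Amer. Math. Soc. \textbf{120} (1994), 213--222.

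\bibitem{Jerison}
D. Jerison,
The Poincar\'e inequality for vector fields satisfying H\"ormander's
condition,
Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem{Juillet}
N. Juillet,
Geometric inequalities and generalized Ricci bounds in the Heisenberg group,
Int. Math. Res. Not. IMRN \textbf{2009} (2009), 2347--2373.

\bibitem{KLM}
J. Kitagawa, C. Letrouit and Q. M\'erigot,
Stability of optimal transport maps on Riemannian manifolds,
preprint, arXiv:2504.05412, 2025.

\bibitem{LM}
C. Letrouit and Q. M\'erigot,
Gluing methods for quantitative stability of optimal transport maps,
to appear in Ann. Sci. \'Ecole Norm. Sup.; arXiv:2411.04908.

\bibitem{MDC}
Q. M\'erigot, A. Delalande and F. Chazal,
Quantitative stability of optimal transport maps and linearization of the
$2$-Wasserstein space,
Proc. Mach. Learn. Res. \textbf{108} (2020), 3186--3196.

\bibitem{Rajala}
T. Rajala,
Local Poincar\'e inequalities from stable curvature conditions on metric
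spaces,
Calc. Var. Partial Differential Equations \textbf{44} (2012), 477--494.

\bibitem{Sturm}
K.-T. Sturm,
On the geometry of metric measure spaces. II,
Acta Math. \textbf{196} (2006), 133--177.

\bibitem{Villani}
C. Villani,
\emph{Optimal Transport: Old and New},
Grundlehren Math. Wiss., vol.~338, Springer, Berlin, 2009.

\end{thebibliography}
\end{document}
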